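\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MA}{\mathcal{M}(\A)}
\newcommand{\kog}{K\!O_G}
\newcommand{\kg}{K_G}
\newcommand{\rko}{\widetilde{K\!O}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\inv}{\operatorname{inv}}
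\newcommand{\Line}{\mathit{Line}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\on}{\{1,\ldots,n\}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE \bf Hyperplane arrangements and integral\\[4pt] equivariant K-theory}
\bigskip
{\small
\begin{quote}
\noindent {\em Abstract.}
We determine the integral $\Z_2$-equivariant KO- and K-rings of the complement of a complexified real hyperplane arrangement, both by generators and relations and by congruences. This proves a conjecture of Proudfoot, who computed the subring generated by real line bundles. We also compute, for every $r$, the subring generated by real bundles of rank at most $r$. It is the whole KO-ring when $r=4$, and no smaller $r$ works for all arrangements. These results hold for arbitrary conditional oriented matroids.
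\end{quote}
}

\section{Introduction}

Let $\A$ be an arrangement of hyperplanes in $\R^d$, cut out by affine functions $\omega_1,\ldots,\omega_n$, and let $\MA\subs\C^d$ be the complement of its complexification. The group $G=\Z_2$ acts on $\MA$ by conjugation, and the fixed set is the union of the chambers. Two combinatorial rings are attached to this action: the Orlik--Solomon algebra $H^*(\MA;\Z)$ \cite{OS}, and the Varchenko--Gelfand ring $VG$ of integer-valued functions on the set of chambers \cite{VG}. We will show that the equivariant K-theory of $\MA$ is obtained by gluing pieces of these two rings together at the prime $2$.

The problem was first studied by Proudfoot \cite{Pr2}. He computed $\kog(\MA)$ and $\kg(\MA)$ after tensoring with $\Q$. Over $\Z$ he treated the subring $\Line(\A)\subs\kog(\MA)$ generated by line bundles, giving a presentation for every $\A$ \cite[3.10]{Pr2} and a description by congruences when $\A$ is simple \cite[4.5]{Pr2}. About the full ring, he conjectured that pullback along
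$$\omega=(\omega_1,\ldots,\omega_n):\MA\to(\C^*)^n$$
is surjective \cite[3.2]{Pr2}. We know of no later work on this ring, but several neighboring theories have been computed. Without the action, $\MA$ splits stably into spheres \cite{Sc}, and Adem, Cohen and Cohen \cite{ACC} studied its K-theory and the classes of flat orthogonal bundles. Gomi \cite{Go} treats the equivariant complex K-theory of the torus. There are also splittings and presentations for motivic cohomology \cite{Ch} and for Milnor--Witt motivic cohomology \cite{Pe}.

Our main result is a pair of descriptions of the entire ring $\kog(\MA)$, for every $\A$, together with the corresponding descriptions of $\kg(\MA)$. In the first, we prove Proudfoot's conjecture in every cohomological degree and list the relations (Theorem \ref{quot} and Corollary \ref{zero}). In the second, we show that the Pontryagin character and the trace of the involution give an embedding
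$$\kog(\MA)\hookrightarrow H^{4*}(\MA;\Z)\times VG,$$
and that the image is cut out by conditions indexed by flags of faces (Theorem \ref{sub}). The moduli in these conditions are the dimensions of the irreducible graded Clifford modules.

We then measure the distance between $\Line(\A)$ and the full ring. Let $V_r$ be the subring generated by equivariant real bundles of rank at most $r$. In Theorem \ref{ranks} we determine all of these rings:
$$\Line(\A)=V_1\ \subs\ V_2=V_3\ \subs\ V_4=\kog(\MA).$$
The ring $V_1$ is the span of the flat bundles, and we describe it by congruences without assuming that $\A$ is simple. The ring $V_2$ is the sum of $V_1$ and the image of $\kg(\MA)$. The least $r$ for which $V_r$ is the full ring equals $1$ when $\A$ has rank at most $3$, equals $2$ in ranks $4$ through $6$, and equals $4$ in every higher rank (Corollary \ref{coker}).

Realizability is not needed for any of this. We work with the Salvetti complex of a conditional oriented matroid, a setting that includes all real arrangements and all oriented matroids.

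\section{Equivariant K-theory}\label{EK}

All of our spaces have the equivariant homotopy type of finite $G$-CW complexes, and $\sigma$ denotes the involution. Let $N$ be the sign representation and put $x=1-N$, so that $RO(G)=\Z[x]/x(2-x)$. Rank and trace identify $RO(G)$ with the ring of pairs of integers of equal parity. For instance, $x$ corresponds to $(0,2)$ and $-N$ to $(-1,1)$.

These two invariants extend to ring homomorphisms on $\kog(X)$. The {\em Pontryagin character} $\ph(\xi)\in H^{4*}(X;\Q)$ is the Chern character of $\xi\otimes\C$, with the action forgotten. The {\em trace} $\tr(\xi)$ is the locally constant function on $X^G$ that records the trace of the involution on the fibers. We write $\chi=(\ph,\tr)$.

Let $\Sph^{kN}=\Sph^N\wedge\dots\wedge\Sph^N$ be the one-point compactification of $N^{\oplus k}$, based at infinity, and put
$$R_k^q=\rko{}_G^{\,q}(\Sph^{kN}),\qquad R_k=R_k^0.$$
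There are products $R_k^*\otimes R_l^*\to R_{k+l}^*$. We write $a$ both for the inclusion $\Sph^{kN}\to\Sph^{(k+1)N}$ and for the induced map $R^*_{k+1}\to R^*_k$. On $R_k$ we regard $\chi$ as a pair of numbers, by evaluating $\ph$ on the sphere and $\tr$ at the origin. The groups $R_k^*$ and their products are known \cite{Ka,Ba}. We need an explicit form of the answer in degree zero, so we include a proof.

\begin{definition}
Define integers $m_k$ and $d_k$ by the table
$$\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\\hline
m_k&1&0&0&0&2&0&0&0\\
d_k&1&2&4&8&8&16&16&16
\end{array}$$
and the rules $m_{k+8}=m_k$ and $d_{k+8}=16d_k$. Let $\Lambda_k\subs\Z^2$ be the subgroup generated by $(m_k,d_k)$ and $(-m_k,d_k)$.
\end{definition}

Note that $\Lambda_k$ is preserved by changing the sign of either coordinate, and that it contains $(0,d_l)$ for all $l>k$.

\begin{proposition}\label{spheres}
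The map $\chi$ is an isomorphism from $R_k$ to $\Lambda_k$. Thus $R_k$ is generated over $RO(G)$ by the class $\beta_k$ with $\chi(\beta_k)=(m_k,d_k)$. The annihilator of $\beta_k$ is zero if $4\mid k$, and is generated by $2-x$ otherwise.
\end{proposition}

\begin{proof}
By Bott periodicity, the groups $\rko(\Sph^k)$ are $\Z,\Z/2,\Z/2,0,\Z,0,0,0$, repeated with period $8$. When $4\mid k$, the map $\ph$ identifies this group with $m_k\Z$.

Put $\beta_0=1$. For $k>0$, let $W^0\oplus W^1$ be an irreducible graded module over the Clifford algebra of $\R^k$. Its dimension is $d_k$, and Clifford multiplication defines a complex $W^0\to W^1$ over $\R^k$ which represents a generator of $\rko(\Sph^k)$ \cite{ABS}. This complex is equivariant if $G$ acts by $1$ on $W^0$ and by $-1$ on $W^1$. After multiplying by $-N$ if necessary, we obtain $\beta_k\in R_k$ with $\chi(\beta_k)=(m_k,d_k)$, whose underlying class is a generator. Since $\chi(-N\beta_k)=(-m_k,d_k)$, the image of $\chi$ contains $\Lambda_k$.

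The proposition is clear for $k=0$. Assume it for $k$. Smashing the cofibration $G_+\to\Sph^0\to\Sph^N$ with $\Sph^{kN}$ gives an exact sequence
$$R_k^{-1}\longrightarrow\rko(\Sph^{k+1})\overset{t}{\longrightarrow}R_{k+1}\overset{a}{\longrightarrow}R_k\longrightarrow\rko(\Sph^k),$$
whose first and last maps forget the action. If $4\mid k$, the kernel of the last map is generated by $x\beta_k$. Otherwise it is generated by $|\rko(\Sph^k)|\,\beta_k$. In each case the generator has $\chi=(0,d_{k+1})$, so it equals $a\beta_{k+1}$. Hence $R_{k+1}=\Z\beta_{k+1}\oplus\operatorname{im}t$.

If $4\nmid k+1$, then $\rko(\Sph^{k+1})$ is generated by the image of the product of $\beta_k$ with the Hopf element of $K\!O^{-1}(pt)$, so $t=0$. If $4\mid k+1$, then $t$ followed by the forgetful map is $1+\sigma^*=2$, while $\tr\circ\,t=0$. In this case $\chi$ maps $\operatorname{im}t$ isomorphically onto $\Z(2m_{k+1},0)$. Either way, $\chi$ is injective on $R_{k+1}$ with image $\Lambda_{k+1}$. The statements about the module structure can now be read off from $\Lambda_k$.
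\end{proof}

\begin{remark}\label{complex}
The same proof applies to $\kg$, with the Chern character in place of $\ph$ and divisibility by $2$ in place of divisibility by $4$. In that case $d_k=2^{\lceil k/2\rceil}$, and $m_k$ is $1$ for even $k$ and $0$ for odd $k$. With these substitutions, the theorems of Sections \ref{quotient} and \ref{subring} and Corollary \ref{zero} hold for $\kg$, with the same proofs. We will state them only for $\kog$.
\end{remark}

\begin{example}\label{hopf}
For $k=1,2,4$, the sphere $\Sph^{kN}$ is the projective line over $\R,\C,\HH$, respectively. Let $J_\R,J_\C,J_\HH$ be the tautological bundles, with $G$ acting by $-1$ over the origin and by $1$ over infinity. Then $\beta_1=1-J_\R$. In the complex theory, $\beta_1=1-J_\R\otimes\C$, and $\beta_2$ is $1-J_\C$ or its conjugate. The difference $\HH-J_\HH$ has $\chi=(\pm1,4)$ as a complex class, and $\chi=(\pm2,8)$ as a real class.
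\end{example}

\section{The Salvetti complex}\label{salvetti}

For sign vectors $X,Y\in\{+,-,0\}^n$, let $z(X)$ be the zero set of $X$, and let $X\circ Y$ agree with $Y$ on $z(X)$ and with $X$ elsewhere. Write $X\le Y$ if $Y$ agrees with $X$ outside $z(X)$. An index $i$ {\em separates} $X$ and $Y$ if $X_i=-Y_i\ne0$. A {\em conditional oriented matroid} \cite{BCK} is a nonempty set $\LL$ of sign vectors, called {\em covectors}, such that the following hold for all $X,Y\in\LL$:
\begin{enumerate}
\item $X\circ-Y\in\LL$, which implies $X\circ Y\in\LL$;
\item if $i$ separates $X$ and $Y$, then some $Z\in\LL$ vanishes at $i$ and agrees with $X\circ Y$ at all indices that do not separate $X$ and $Y$.
\end{enumerate}
Oriented matroids are the examples with $0\in\LL$. An arrangement gives an example by recording the signs of $\omega_1,\ldots,\omega_n$ on each face. We fix $\LL$, and assume that no coordinate vanishes on all of it. The maximal covectors then have no zeros, and are called {\em topes}. In an arrangement they correspond to the chambers.

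We will use three facts from \cite{BCK}. The restriction $\LL|S$ to a set $S$ of coordinates is a conditional oriented matroid (Lemma 1). So is every {\em fiber}, meaning the set of covectors that agree with a given covector on a given set of coordinates (Lemma 4). Finally, the poset of covectors of a conditional oriented matroid is contractible (Proposition 15; see also \cite[2.2]{DDP}).

Call $S\subs\on$ {\em central} if it lies in some $z(X)$. Then $\LL|S$ is an oriented matroid, so we may speak of the rank of $S$. The closure of $S$ is the smallest set $z(X)$ containing it. We say that $S$ is {\em independent} if $\LL|S=\{+,-,0\}^S$. A {\em circuit} is a minimal central set $C$ that is not independent. It has a decomposition $C=C^+\sqcup C^-$, unique up to interchanging the parts, such that $\LL|C$ is realized by the coordinate hyperplanes in
\begin{equation}\label{real}
\Big\{t\in\R^C\ \Big|\ \textstyle\sum_{i\in C^+}t_i=\sum_{i\in C^-}t_i\Big\}.
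\end{equation}
A {\em broken circuit} is a circuit with its least element removed, and an {\em nbc-set} is a central set containing no broken circuit. A nonempty nbc-set is independent and contains the least element of its closure. The nbc-sets of $\LL|z(X)$ are the nbc-sets of $\LL$ that lie in $z(X)$. The {\em rank} of $\LL$ is the largest size of an nbc-set.

\begin{definition}
The {\em Salvetti complex} $\M=\M(\LL)$ \cite{Sa,GR,DDP} is the order complex of the poset of pairs $(X,T)$, where $X$ is a covector and $T\ge X$ is a tope. The order is given by $(X,T)\le(Y,U)$ if $X\le Y$ and $U=Y\circ T$. The involution is $\sigma(X,T)=(X,X\circ-T)$. Its fixed points are the vertices $(T,T)$, which we identify with the topes. Let $\omega_i:\M\to\C$ be the simplexwise linear map that sends $(X,T)$ to $X_i\in\{\pm1\}$ if $X_i\ne0$, and to $\sqrt{-1}\,T_i$ if $X_i=0$.
\end{definition}

On each simplex, $\omega_i$ takes values in the union of one of the open half-planes $\pm\operatorname{Re}>0$ and one of the two open rays in its boundary. This is a convex set that avoids $0$, so $\omega_i$ is an equivariant map to $\C^*$. Up to equivariant homotopy, $\M$ generalizes $\MA$. This is due to Proudfoot for central arrangements \cite[4.1]{Pr1}, and we need the following version.

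\begin{lemma}\label{compare}
If $\LL$ comes from $\A$, then there is an equivariant homotopy equivalence $\M(\LL)\to\MA$ that commutes with each $\omega_i$ up to equivariant homotopy.
\end{lemma}

\begin{proof}
Choose a point $p_X$ in each face. Salvetti \cite{Sa} proved that the simplexwise linear map $(X,T)\mapsto p_X+\sqrt{-1}(p_T-p_X)$ is a homotopy equivalence to $\MA$. The map $(X,T)\mapsto p_X+\sqrt{-1}(p_T-p_{X\circ-T})$ is equivariant. After composing with $\omega_i$, both maps send each simplex into the convex set described above. Straight-line homotopies therefore show that the second map is a homotopy equivalence to $\MA$ and is compatible with $\omega_i$. It is also an equivalence on fixed sets, so the equivariant Whitehead theorem applies.
\end{proof}

Let $VG$ be the ring of integer-valued functions on the topes. Let $h_i\in VG$ be $1$ where $T_i=+$ and $0$ elsewhere, and let $e_i\in H^1(\M;\Z)$ be the pullback under $\omega_i$ of the standard generator. Put $h_S=\prod_{i\in S}h_i$ and $e_S=\prod_{i\in S}e_i$, with the factors in increasing order.

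\begin{definition}
A {\em $k$-flag} $F$ is a chain of covectors $X_0>\dots>X_k$ in which $z(X_j)$ has rank $j$. Its {\em blocks} are the sets $z(X_j)\sm z(X_{j-1})$ for $1\le j\le k$. A {\em transversal} is a set consisting of one element from each block. For $\eps\in\{\pm1\}^k$, multiplying the $j$th block of $X_0$ by $\eps_j$ for each $j$ gives the tope
$T_\eps=X_k\circ\eps_kX_{k-1}\circ\dots\circ\eps_1X_0$.
For $f\in VG$, put
$$\Delta_Ff=\sum_\eps\eps_1\cdots\eps_k\,f(T_\eps).$$
\end{definition}

These functionals are the flag cochains of Varchenko and Gelfand \cite{VG}; see \cite{De,SY} for oriented matroids. Clearly $\Delta_Fh_S=0$ if $S$ misses a block, and $\Delta_Fh_S=\pm1$ if $S$ is a transversal.

\begin{lemma}\label{dual}
For every nbc-set $S$, there is an $|S|$-flag $F(S)$ whose only nbc transversal is $S$.
\end{lemma}

\begin{proof}
Write $S=\{s_1>\dots>s_k\}$, and let $Z_j$ be the closure of $\{s_1,\ldots,s_j\}$, so that $s_j=\min Z_j$. Choose covectors $Y_j$ with $z(Y_j)=Z_j$, and put $X_j=Y_k\circ\dots\circ Y_j$. This is a flag with transversal $S$. If $S'$ is any nbc transversal, then $S'\cap Z_j$ is an nbc-set with closure $Z_j$, and therefore contains $s_j$. Thus $S'=S$.
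\end{proof}

The next proposition is known for oriented matroids \cite{GR,BZ}, and a presentation of $VG$ in the conditional case is given in \cite{DPW}. We give a proof that treats both rings at once. Let $\partial$ be the graded derivation of the exterior algebra with $\partial e_i=1$.

\begin{proposition}\label{bases}
As $S$ ranges over the nbc-sets, the functions $h_S$ form a basis of $VG$, and the classes $e_S$ form a basis of $H^*(\M;\Z)$. The latter ring is the exterior algebra on $e_1,\ldots,e_n$ modulo the elements $e_S$ for $S$ not central and $\partial e_C$ for $C$ a circuit.
\end{proposition}

\begin{proof}
Order the nbc-sets by size. By Lemma \ref{dual}, the matrix $(\Delta_{F(S)}h_{S'})$ is triangular with diagonal entries $\pm1$. Hence the $h_S$ form a basis of $VG$ as soon as there are equally many topes and nbc-sets. For oriented matroids this equality is the theorem of Las Vergnas and Zaslavsky \cite[\S4.6]{BLSWZ}. In particular, the functions on the topes above a covector $X$ have a basis consisting of the $h_S$ for nbc-sets $S\subs z(X)$.

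A simplex of $\M$ is specified by a chain $X_0<\dots<X_p$ and a tope $T\ge X_0$. So every cochain on $\M$ can be written uniquely as
$$(X_\bullet,T)\longmapsto\sum_{S\text{ nbc}}c_S(X_\bullet)\,h_S(T),$$
where $c_S$ is a cochain on $\LL$ that vanishes on the subposet $\LL^S=\{X\mid S\not\subs z(X)\}$. The coboundary acts on each $c_S$ separately, because $h_S(X_1\circ T)=h_S(T)$ whenever $S\subs z(X_1)$. Therefore
$$H^*(\M;\Z)=\bigoplus_{S\text{ nbc}}H^*(\LL,\LL^S;\Z).$$

Fix an nbc-set $S$, and let $\mathcal B=\LL|S=\{+,-,0\}^S$. For $Y\in\mathcal B$, the preimage of $\mathcal B_{\ge Y}$ in $\LL$ is a fiber, so it is contractible. By Quillen's fiber lemma \cite{Qu}, the maps $\LL\to\mathcal B$ and $\LL^S\to\mathcal B\sm\{0\}$ are homotopy equivalences. The pair $(\mathcal B,\mathcal B\sm\{0\})$ is a ball of dimension $|S|$ together with its boundary. Thus the summand indexed by $S$ is a copy of $\Z$ in degree $|S|$, and it is the pullback of the corresponding summand of $H^*(\M(\mathcal B);\Z)$. The maps $\omega_i$ identify $\M(\mathcal B)$ with a product of $|S|$ circles, so this summand is generated by $e_S$. This proves that the $e_S$ form a basis.

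Since $\sigma^*e_S=(-1)^{|S|}e_S$, the Lefschetz number of $\sigma$ is the number of nbc-sets. Computed on simplicial chains, it is the number of topes. It follows that the $h_S$ form a basis of $VG$.

If $S$ is not central, then $\M(\LL|S)$ has dimension less than $|S|$, so $e_S=0$. The relation $\partial e_C=0$ holds for the arrangement in \eqref{real} by \cite{OS}, and hence in $\M$ by Lemma \ref{compare} and pullback. These relations express every monomial in terms of nbc monomials, so there are no others.
\end{proof}

For a $k$-flag $F$, map $e_i$ to $t_j$ if $i$ lies in the $j$th block, and to $0$ if $i$ lies in no block. This defines a ring homomorphism from $H^*(\M;\Z)$ to the exterior algebra on $t_1,\ldots,t_k$. Indeed, a set that is not central has an element lying in no block. A circuit $C$ has two elements with the same image, since each $z(X_j)$ is closed, and so $\partial e_C$ maps to zero. Let $\int_F\alpha$ denote the coefficient of $t_1\cdots t_k$ in the image of $\alpha$; this is the flag pairing of \cite{SV}. Then $\int_Fe_S=\pm1$ if $S$ is a transversal, and $\int_Fe_S=0$ otherwise.

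\section{The quotient description of \boldmath$\kog(\M)$}\label{quotient}

The basic example is $\C^*$. It retracts equivariantly onto the unit circle, which we identify with $\Sph^N$, preserving the orientation and sending $1$ to the origin and $-1$ to infinity. Hence $\kog^*(\C^*)=R_0^*\oplus R_1^*$.

In general, let $u_i:\M\to\Sph^N$ be the composite of $\omega_i$ with this retraction. Let $u_S:\M_+\to\Sph^{|S|N}$ be the smash product of the $u_i$ for $i\in S$, taken in increasing order. For $y\in R^*_{|S|}$, we write
$$y[S]=u_S^*\,y\in\kog^*(\M).$$
The map $u_S$ pulls the orientation class back to $e_S$. It sends a tope $T$ to the origin if $h_S(T)=1$, and to the base point otherwise. Hence, for $y\in R_{|S|}$,
\begin{equation}\label{char}
\chi\big(y[S]\big)=\big(\ph(y)\,e_S,\ \tr(y)\,h_S\big).
\end{equation}

\begin{theorem}\label{split}
The sum of the maps $u_S$ is an equivariant homotopy equivalence
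$$\Sigma^2\M_+\longrightarrow\bigvee_{S\text{ nbc}}\Sigma^2\Sph^{|S|N}.$$
Consequently, $\kog^*(\M)=\bigoplus_{S\text{ nbc}}R^*_{|S|}[S]$, and each map $y\mapsto y[S]$ in this sum is injective.
\end{theorem}

\begin{proof}
By Proposition \ref{bases}, the map induces isomorphisms on the integral cohomology of both the underlying spaces and the fixed sets. All four spaces are simply connected finite complexes, so the equivariant Whitehead theorem applies.
\end{proof}

We will find the relations among the classes $y[S]$ by finding relations among the maps $u_S$. For this we recall some standard facts of equivariant stable homotopy theory \cite{Ma}. The theory $\kog^*$ is represented by a genuine $G$-spectrum, so stable equivariant maps act on it. The stable self-maps of $\Sph^{kN}$ form the Burnside ring of $G$. This ring is identified with $RO(G)$, compatibly with the action on $\kog^*$, in such a way that rank and trace become the degrees on the sphere and on its fixed set. For $j<k$, the tom Dieck splitting shows that a stable map $\Sph^{jN}\to\Sph^{kN}$ is determined by its degree on fixed sets.

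A stable map $g:\M_+\to\Sph^{kN}$ has two invariants: the pullback of the orientation class, which lies in $H^k(\M;\Z)$, and its degree at each fixed point, which defines an element of $VG$. For $g=a^{k-|S|}u_S$, these are $(e_S,h_S)$ if $|S|=k$ and $(0,h_S)$ if $|S|<k$.

\begin{lemma}\label{detect}
If $\LL$ has rank at most $k$, then a stable map $\M_+\to\Sph^{kN}$ is determined by these two invariants.
\end{lemma}

\begin{proof}
By Theorem \ref{split}, the map has the form $\sum g_Su_S$, with $S$ ranging over the nbc-sets and $g_S:\Sph^{|S|N}\to\Sph^{kN}$. By Proposition \ref{bases}, the invariants determine the degree of each $g_S$ on fixed sets, and also its underlying degree when $|S|=k$. Since $|S|\le k$, these degrees determine $g_S$.
\end{proof}

Let $\inv(S,S')$ be the number of pairs $(i,j)\in S\times S'$ with $i>j$. Given a circuit $C=C^+\sqcup C^-$, a set $S\supseteq C$, and an element $i\in C^\pm$, let $\theta_i\in\{\pm1,\pm N\}$ be the unit of $RO(G)$ with rank $(-1)^{\inv(\{i\},S)}$ and trace $\pm1$.

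\begin{theorem}\label{quot}
The ring $\kog^*((\C^*)^n)$ is $\bigoplus_{S\subs\on}R^*_{|S|}[S]$, with multiplication
$$y[S]\cdot y'[S']=(-N)^{\inv(S,S')}\,\big(a^{|S\cap S'|}(yy')\big)[S\cup S'].$$
The pullback $\omega^*:\kog^*((\C^*)^n)\to\kog^*(\M)$ is a split surjection of graded groups. Its kernel is spanned by the following two families of elements.
\begin{enumerate}
\item For $S=S^+\sqcup S^-$ such that no tope is positive on $S^+$ and negative on $S^-$, and for $y\in R^*_{|S|}$:
$$\sum_{A\subs S^-}\big((-a)^{|A|}y\big)[S\sm A].$$
\item For a circuit $C$, a set $S\supseteq C$, and $y\in R^*_{|S|-1}$:
$$\sum_{i\in C}\theta_i\,y[S\sm i]\ +\sum_{\substack{A\subs C^+\\|A|\ge2}}\big((-a)^{|A|-1}y\big)[S\sm A]\ -\sum_{\substack{A\subs C^-\\|A|\ge2}}\big((-a)^{|A|-1}y\big)[S\sm A].$$
\end{enumerate}
\end{theorem}

\begin{proof}
The additive description of $\kog^*((\C^*)^n)$ is Theorem \ref{split} for the coordinate arrangement, in which every set is an nbc-set. Theorem \ref{split} for $\LL$ says that $\omega^*$ restricts to an isomorphism on the sum of the terms indexed by nbc-sets of $\LL$. Thus $\omega^*$ is a split surjection.

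The product $y[S]\cdot y'[S']$ is the pullback of $yy'$ along $u_S\wedge u_{S'}$. This map and $(-N)^{\inv(S,S')}a^{|S\cap S'|}u_{S\cup S'}$ both have invariants $(e_Se_{S'},h_{S\cup S'})$. Both factor through $(\C^*)^{S\cup S'}$, which has rank at most $|S|+|S'|$. Lemma \ref{detect} now gives the formula for the product.

An element of the first family is the pullback of $y$ along the stable map $\sum_{A\subs S^-}(-a)^{|A|}u_{S\sm A}$ to $\Sph^{|S|N}$. This map factors through $\M(\LL|S)$, and $\LL|S$ has rank at most $|S|$. Its invariants are
$$e_S\qquad\text{and}\qquad\prod_{i\in S^+}h_i\prod_{j\in S^-}(h_j-1).$$
The second vanishes by hypothesis, and the first vanishes because $S$ is not independent. By Lemma \ref{detect}, the map is null.

In the same way, an element of the second family is pulled back along a stable map $\M(\LL|S)_+\to\Sph^{(|S|-1)N}$. Since $S$ contains a circuit, $\LL|S$ has rank at most $|S|-1$. The first invariant of this map is
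$$\sum_{i\in C}(-1)^{\inv(\{i\},S)}e_{S\sm i}=\pm\,\partial e_C\cdot e_{S\sm C}=0.$$
The second is
$$h_{S\sm C^-}\prod_{j\in C^-}(h_j-1)\ -\ h_{S\sm C^+}\prod_{i\in C^+}(h_i-1),$$
and both terms vanish by \eqref{real}. So this map is also null, and both families lie in the kernel.

It remains to show that, modulo the two families, every $y[S]$ is a sum of terms indexed by nbc-sets. Order the subsets by size, and those of equal size by the sum of their entries. Suppose that $S$ is not independent. Then some vector in $\{+,-\}^S$ is missing from $\LL|S$, for otherwise the second axiom would produce every sign vector, by induction on the number of zeros. The first family therefore rewrites $y[S]$ in terms of smaller sets. Now suppose that $S$ is independent and contains a broken circuit $C\sm i$, where $i=\min C$. Then $i\notin S$, and the second family for $S\cup i$ rewrites $y[S]$ in terms of earlier sets. Induction completes the proof.
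\end{proof}

In degree zero the presentation can be written out completely. Put $\eta_S=\beta_{|S|}[S]$, so that $\eta_\varnothing=1$ and the classes $\eta_i=1-u_i^*J_\R$ are the generators used in \cite{Pr2}. Let $\delta(k)=\log_2d_k$ and $\delta(S)=\delta(|S|)$.

\begin{corollary}\label{zero}
As an algebra over $\Z[x]/x(2-x)$, the ring $\kog(\M)$ is generated by the classes $\eta_S$ for nonempty $S\subs\on$, subject only to the following relations.
\begin{enumerate}
\item $(2-x)\eta_S=0$ if $4\nmid|S|$.
\item Let $\nu=\delta(S)+\delta(S')-\delta(S\cup S')$. If $S$ and $S'$ are disjoint and both have size divisible by $4$, then $\eta_S\eta_{S'}=2^\nu(x-1)^{\inv(S,S')}\eta_{S\cup S'}$. Otherwise $\eta_S\eta_{S'}=x^\nu\eta_{S\cup S'}$.
\item If no tope is positive on $S^+$ and negative on $S^-$, and $S=S^+\sqcup S^-$, then
$$\sum_{A\subs S^-}(-1)^{|A|}x^{\delta(S)-\delta(S\sm A)}\eta_{S\sm A}=0.$$
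\item If $S$ contains the circuit $C$, then
$$\sum_{i\in C}\theta_i\,\eta_{S\sm i}=\Bigg(\sum_{\substack{A\subs C^+\\|A|\ge2}}-\sum_{\substack{A\subs C^-\\|A|\ge2}}\Bigg)(-1)^{|A|}x^{\delta(|S|-1)-\delta(S\sm A)}\eta_{S\sm A}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{quot}, $\eta_S\eta_{S'}=y[S\cup S']$ for some $y\in R_{|S\cup S'|}$. By \eqref{char}, $y$ has trace $2^\nu d_{|S\cup S'|}$, so $\nu\ge0$. In the first case of (2), the formula follows from the equality $m_{|S|}m_{|S'|}=2^\nu m_{|S\cup S'|}$ and Proposition \ref{spheres}. In the second case $\ph(y)=0$. If $4$ divides $|S\cup S'|$, this forces $\nu>0$ by the definition of $\Lambda_{|S\cup S'|}$. Hence $y=x^\nu\beta_{|S\cup S'|}$ in this case.

Relations (1) and (2) therefore present $\kog((\C^*)^n)$. Comparing values of $\chi$ gives $a^{k-j}\beta_k=x^{\delta(k)-\delta(j)}\beta_j$ for $j\le k$. Since $\beta_k$ generates $R_k$, the two families in Theorem \ref{quot} become (3) and (4).
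\end{proof}

\begin{remark}
For $|S|\le3$ we have $\delta(S)=|S|$ and $\eta_S=\prod_{i\in S}\eta_i$. In this range, (3) and (4) are the fourth and fifth families of relations of \cite[3.4]{Pr2}, which in turn are modeled on those of \cite{VG}.
\end{remark}

\begin{remark}
Surjectivity can fail if the arrangement is preserved by conjugation but its hyperplanes are not all real. Let $Y\subs\C^3$ be the complement of the four planes $(z_1^2+z_2^2)(z_1^2+z_3^2)=0$. Then $Y^G$ is homotopy equivalent to a wedge of three circles, while the induced involution of $(\C^*)^4$ has fixed set $(\C^*)^2$. For the product $X=Y^4$, the space $H^4(X^G;\Q)$ has dimension $81$, and the image of the cohomology of the fixed torus has dimension at most $16$. By \cite[2.5]{Pr2}, $H^4(X^G;\Q)$ is naturally a quotient of $\kog(X)\otimes\Q$. So the pullback from the torus is not surjective, even rationally.
\end{remark}

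\section{The subring description of \boldmath$\kog(\M)$}\label{subring}

Let $b_k$ be the $k$th Betti number of $\M$, which is the number of nbc-sets of size $k$.

\begin{definition}
Let $B(\LL)\subs H^{4*}(\M;\Z)\times VG$ be the group of pairs $(\alpha,f)$ such that
$$\Big(\int_F\alpha,\ \Delta_Ff\Big)\in\Lambda_k\qquad\text{for every $k\ge0$ and every $k$-flag $F$.}$$
\end{definition}

In other words, $\Delta_Ff$ must be divisible by $d_k$. When $4\mid k$, we also require $\int_F\alpha$ to be divisible by $m_k$, and the two quotients to have the same parity.

\begin{theorem}\label{sub}
The map $\chi$ is a ring isomorphism from $\kog(\M)$ to $B(\LL)$. In particular, $\kog(\M)$ is a free abelian group of rank $\sum_kb_k+\sum_jb_{4j}$.
\end{theorem}

\begin{proof}
By Theorem \ref{split}, Proposition \ref{spheres}, and \eqref{char}, the image of $\chi$ is the set of pairs
\begin{equation}\label{coeff}
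\Big(\sum_{S\text{ nbc}}\alpha_Se_S,\ \sum_{S\text{ nbc}}f_Sh_S\Big)\qquad\text{with }(\alpha_S,f_S)\in\Lambda_{|S|}\text{ for all }S.
\end{equation}
Together with Proposition \ref{bases}, the same results show that $\chi$ is injective and give the rank.

Let $(p,q)\in\Lambda_{|S|}$, let $F$ be a $k$-flag, and apply $(\int_F,\Delta_F)$ to $(pe_S,qh_S)$. If $|S|<k$, the result is zero. If $|S|=k$, it is zero or $(\pm p,\pm q)$. If $|S|>k$, it is a multiple of $(0,d_{|S|})$. In all cases it lies in $\Lambda_k$, so the image of $\chi$ is contained in $B(\LL)$.

Conversely, expand a nonzero pair $(\alpha,f)\in B(\LL)$ in the nbc bases, and choose $S$ of maximal size with $(\alpha_S,f_S)\ne(0,0)$. By Lemma \ref{dual},
$$\Big(\int_{F(S)}\alpha,\ \Delta_{F(S)}f\Big)=(\pm\alpha_S,\pm f_S),$$
so $(\alpha_S,f_S)\in\Lambda_{|S|}$. We may therefore subtract $(\alpha_Se_S,f_Sh_S)$ without leaving $B(\LL)$. By induction on the number of nonzero terms, $(\alpha,f)$ has the form \eqref{coeff}.
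\end{proof}

\begin{example}
Take the coordinate arrangement in $\R^4$. A function supported on the positive orthant is the trace of a class in $\kog(\M)$ exactly when its value there is a multiple of $8$. If the value is $8$, then every such class has first Pontryagin class congruent to $2e_1e_2e_3e_4$ modulo $4$.
\end{example}

The last two paragraphs of the proof, applied to $f$ alone, also give the following statement.

\begin{lemma}\label{div}
Let $c_0,c_1,\ldots$ be positive integers, each dividing the next, and let $f=\sum_{S\text{ nbc}}f_Sh_S\in VG$. Then $c_{|S|}$ divides $f_S$ for all $S$ if and only if $c_k$ divides $\Delta_Ff$ for all $k$ and all $k$-flags $F$.\qed
\end{lemma}

\section{Bundles of small rank}\label{small}

Let $V_r\subs\kog(\M)$ be the subring generated by equivariant real bundles of rank at most $r$. Thus $V_1=\Line(\A)$ when $\LL$ comes from an arrangement. Let $\re:\kg(\M)\to\kog(\M)$ be the map that forgets the complex structure. An equivariant bundle is {\em flat} if it comes from a local system on which $G$ acts by maps of local systems.

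\begin{lemma}\label{flat}
If $E$ is a flat equivariant complex bundle on $\M$, then $2^k$ divides $\Delta_F\tr(E)$ for every $k$-flag $F$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. The topes $T_\eps$ all lie in the invariant subcomplex spanned by the vertices $(Y,T)$ with $Y\ge X_k$. This subcomplex is a copy of $\M(\LL|z(X_k))$, so we may assume that $X_k=0$. Then $\LL$ is an oriented matroid, and $T_{-\eps}=-T_\eps$. Since the trace is additive, we may also assume that $E$ is simple as an equivariant local system.

For a tope $W$, let $D_W\subs\M$ be the subcomplex spanned by the vertices $(Y,Y\circ W)$. It is a copy of $\LL$, so it is contractible. It contains all the fixed points, and $\sigma D_W=D_{-W}$. Let $\phi^W_{U,T}:E_T\to E_U$ denote parallel transport within $D_W$, and put $\phi_{U,T}=\phi^T_{U,T}$.

Suppose that $W$ and $W'$ agree at all indices separating $T$ and $U$. The covectors that agree with $T$ at all other indices form a fiber. This fiber is connected, and it gives a path from $T$ to $U$ in $D_W\cap D_{W'}$. Hence $\phi^W_{U,T}=\phi^{W'}_{U,T}$. In particular, the map $\Gamma_T=\phi_{-T,T}$ equals $\phi_{-T,U}\,\phi_{U,T}$ for every tope $U$. It follows that
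$$\Gamma_U\,\phi_{U,T}=\phi_{-U,-T}\,\phi_{-T,U}\,\phi_{U,T}=\phi_{-U,-T}\,\Gamma_T.$$
So the automorphisms $\tau_T=\Gamma_{-T}\Gamma_T$ commute with every $\phi_{U,T}$, and hence with every $\phi^W_{U,T}=\phi_{U,W}\phi_{T,W}^{-1}$.

Each edge $(X,T)<(Y,U)$ of $\M$ lies in $D_T$, as do the edges joining its endpoints to $(T,T)$ and $(U,U)$. Thus transport along any path between fixed points is a composite of maps $\phi^W_{U,T}$. The $\tau_T$ therefore extend to an automorphism $\tau$ of the local system.

Let $s$ be the involution of $E$. Since $\sigma D_T=D_{-T}$, we have $s_{-T}\Gamma_Ts_T=\Gamma_{-T}^{-1}$. This gives
$$s_T\,\tau_T\,s_T=\tau_T^{-1}\qquad\text{and}\qquad\Gamma_T^{-1}s_{-T}\,\Gamma_T=\tau_T^{-1}s_T.$$
Let $\lambda$ be an eigenvalue of $\tau$. By the first identity, $s$ interchanges the eigenspaces for $\lambda$ and $\lambda^{-1}$, and by simplicity their sum is $E$. If $\lambda\ne\pm1$, then $\tr(E)=0$ and we are done. If $\lambda=\pm1$, then $\tau=\lambda$, and the second identity gives $\tr(E)(-T)=\lambda\tr(E)(T)$. Writing $F'$ for the flag $X_0>\dots>X_{k-1}$, we obtain
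$$\Delta_F\tr(E)=\big(1+(-1)^k\lambda\big)\,\Delta_{F'}\tr(E).$$
The first factor is $0$ or $2$, so the lemma follows by induction.
\end{proof}

\begin{theorem}\label{ranks}
The rings $V_r$ are as follows.
\begin{enumerate}
\item The ring $V_1$ is the span of the flat equivariant bundles. It consists of the classes $\xi$ such that $\ph(\xi)$ is concentrated in degree zero and $2^k$ divides $\Delta_F\tr(\xi)$ for all $k$ and all $k$-flags $F$.
\item $V_2=V_3=V_1+\re\kg(\M)$.
\item $V_4=\kog(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Real line bundles are flat. A flat bundle satisfies the stated conditions, by Chern--Weil theory and Lemma \ref{flat}. Now suppose that $\xi$ satisfies them. By Lemma \ref{div}, we can write $\tr(\xi)=\sum_{S\text{ nbc}}g_S2^{|S|}h_S$ with $g_S\in\Z$. The class
$$\xi-\sum_{S\ne\varnothing}g_S\prod_{i\in S}\eta_i$$
has constant trace, and its Pontryagin character lies in degree zero. By Theorem \ref{sub}, it belongs to $RO(G)$. This proves (1), and shows moreover that
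\begin{equation}\label{line}
V_1=RO(G)\oplus\bigoplus_{S\ne\varnothing\text{ nbc}}\Z\,\beta_1^{|S|}[S].
\end{equation}

(2) In the complex theory we have $\beta_2\beta_k=\beta_{k+2}$. By Example \ref{hopf}, $\kg(\M)$ is therefore generated by line bundles, and hence spanned by them. So $V'=V_1+\re\kg(\M)$ is contained in $V_2$. Since $\re\kg(\M)$ is an ideal, $V'$ is a subring. It suffices to prove that $V'$ contains every bundle $E$ of rank at most $3$. After adding a trivial bundle and tensoring with the determinant, we may assume that $E$ has rank $3$ and that $\det E$ is equivariantly trivial.

The trace of $E$ is then $3-4q$, where $q\in VG$ takes the values $0$ and $1$. For $k\ge3$ we have $8\mid d_k$, so Theorem \ref{sub} shows that $\Delta_Fq$ is even for every $k$-flag. By Lemma \ref{div}, $q$ is congruent modulo $2$ to a sum of functions $h_S$ with $|S|\le2$. Each of the functions $(-1)^{h_S}$ is the trace of a complex line bundle: we take $N\otimes\C$ if $S$ is empty, and the pullback of $J_\R\otimes\C$ or $J_\C$ otherwise. Their tensor product $L$ has trace $(-1)^q$. Thus the bundle $E'=1\oplus\re L$ lies in $V'$, and it has the same rank and trace as $E$.

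The Pontryagin character of a bundle of rank $3$ is $3+\sum_{j\ge1}2p_1^j/(2j)!$. Since $m_4=2$, the description \eqref{coeff} gives $p_1(E')=2v$ and $p_1(E)-p_1(E')=4w$ for some $v,w\in H^4(\M;\Z)$. Here the second equality uses $\tr(E-E')=0$. The component of $\ph(E-E')$ in degree $4j$ is therefore
$$\frac{2\cdot2^j}{(2j)!}\Big((v+2w)^j-v^j\Big)=\frac{2}{1\cdot3\cdots(2j-1)}\sum_{i=1}^j2^i\,\frac{w^i}{i!}\,\frac{v^{j-i}}{(j-i)!}.$$
Both $v$ and $w$ are integer combinations of commuting monomials of square zero, so their divided powers are integral. The displayed class is integral by Theorem \ref{sub}, and we have just seen that an odd multiple of it is divisible by $4$. Hence $\chi(E-E')=(4\alpha,0)$ for some $\alpha\in H^{4*}(\M;\Z)$.

By the complex form of \eqref{coeff}, there is a class $\xi\in\kg(\M)$ with $\chi(\xi)=(2\alpha,0)$. The map $\re$ doubles the trace, doubles the components of the Chern character in degrees divisible by $4$, and kills the other components. So $\chi(\re\xi)=(4\alpha,0)$, and $E=E'+\re\xi$ lies in $V'$.

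(3) Since $\beta_8\beta_k=\beta_{k+8}$, the ring $\kog(\M)$ is generated by $x$ and the $\eta_S$ with $|S|\le8$. If $|S|\le3$, then $\eta_S\in V_1$. If $|S|=4$, then $\eta_S$ equals $u_S^*(\HH-J_\HH)$ up to a factor of $-N$, so it lies in $V_4$.

If $5\le|S|\le8$, write $S=S_1\cup S_2$ with $|S_1|=|S_2|=4$, and put $J_i=u_{S_i}^*J_\HH$. The complex tensor product of two quaternionic line bundles is the complexification of a real bundle of rank $4$. Thus $(\HH-J_1)\otimes_\C(\HH-J_2)$ is the complexification of an element of $V_4$. By Example \ref{hopf}, this element has $\chi=(\pm e_{S_1}e_{S_2},16h_S)$. So it equals $\eta_S$ up to a factor of $-N$.
\end{proof}

\begin{remark}
For a simple arrangement, the topes $T_\eps$ are exactly the chambers adjacent to the face $X_k$. In that case the congruences in part (1) are those of \cite[4.5]{Pr2}.
\end{remark}

\begin{corollary}\label{coker}
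There are isomorphisms of abelian groups
$$\kog(\M)/V_1\ \cong\bigoplus_{k>0,\ 4\nmid k}\big(\Z/2^{k-\delta(k)}\big)^{b_k}\ \oplus\bigoplus_{k>0,\ 4\mid k}\big(\Z\oplus\Z/2^{k-\delta(k)-1}\big)^{b_k}$$
and
$$\kog(\M)/V_2\ \cong\ \bigoplus_{j\ge1}(\Z/2)^{\,b_{8j-1}+2b_{8j}+b_{8j+1}}.$$
The least $r$ with $V_r=\kog(\M)$ is $1$ if $\LL$ has rank at most $3$, is $2$ if $\LL$ has rank $4$, $5$ or $6$, and is $4$ otherwise.
\end{corollary}

\begin{proof}
By \eqref{line}, each nbc-set of size $k>0$ contributes $\Lambda_k/\Z(0,2^k)$ to the first quotient. When $4\mid k$, the lattice $\Lambda_k$ has basis $(m_k,d_k)$, $(0,2d_k)$. Otherwise it has basis $(0,d_k)$. This gives the first formula.

The map $\re$ respects the decomposition of Theorem \ref{split}. By Remark \ref{complex}, its image in $\Lambda_k$ is generated by $(\pm2,2^{k/2+1})$ if $4\mid k$, and by $(0,2^{\lceil k/2\rceil+1})$ otherwise. This image is $2\Lambda_k$ when $k\equiv0,\pm1\pmod8$, and is $\Lambda_k$ in the remaining cases. It contains $(0,2^k)$ when $k\ge2$, while $V_1$ contains the whole of each summand with $k\le1$. This gives the second formula.

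The last statement follows from the two formulas and Theorem \ref{ranks}, since $b_k\ne0$ exactly when $k$ is at most the rank of $\LL$.
\end{proof}

{\footnotesize
\begin{thebibliography}{BLSWZ}

\bibitem[ACC]{ACC} A.~Adem, D.~Cohen, and F.~Cohen, On representations and K-theory of the braid groups, {\em Math. Ann.} 326 (2003), 515--542.

\bibitem[ABS]{ABS} M.~Atiyah, R.~Bott, and A.~Shapiro, Clifford modules, {\em Topology} 3 (1964), suppl.~1, 3--38.

\bibitem[Ba]{Ba} W.~Balderrama, K-theory equivariant with respect to an elementary abelian 2-group, arXiv:2201.03095.

\bibitem[BCK]{BCK} H.-J.~Bandelt, V.~Chepoi, and K.~Knauer, COMs: complexes of oriented matroids, arXiv:1507.06111.

\bibitem[BLSWZ]{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~Ziegler, {\em Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem[BZ]{BZ} A.~Bj\"orner and G.~Ziegler, Combinatorial stratification of complex arrangements, {\em J. Amer. Math. Soc.} 5 (1992), 105--149.

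\bibitem[Ch]{Ch} A.~Chatzistamatiou, Motivic cohomology of the complement of hyperplane arrangements, arXiv:math/0601737.

\bibitem[De]{De} G.~Denham, The Orlik--Solomon complex and Milnor fibre homology, {\em Topology Appl.} 118 (2002), 45--63.

\bibitem[DDP]{DDP} G.~Dorpalen-Barry, D.~Dugger, and N.~Proudfoot, Salvetti complexes for conditional oriented matroids, arXiv:2507.06365.

\bibitem[DPW]{DPW} G.~Dorpalen-Barry, N.~Proudfoot, and J.~Wang, Equivariant cohomology and conditional oriented matroids, arXiv:2208.04855.

\bibitem[GR]{GR} I.~Gelfand and G.~Rybnikov, Algebraic and topological invariants of oriented matroids, {\em Soviet Math. Dokl.} 40 (1990), 148--152.

\bibitem[Go]{Go} K.~Gomi, A variant of K-theory and topological T-duality for Real circle bundles, arXiv:1310.8446.

\bibitem[Ka]{Ka} M.~Karoubi, Equivariant K-theory of real vector spaces and real projective spaces, {\em Topology Appl.} 122 (2002), 531--546.

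\bibitem[Ma]{Ma} J.~P.~May, {\em Equivariant Homotopy and Cohomology Theory}, CBMS Regional Conference Series 91, Amer. Math. Soc., 1996.

\bibitem[OS]{OS} P.~Orlik and L.~Solomon, Combinatorics and topology of complements of hyperplanes, {\em Invent. Math.} 56 (1980), 167--189.

\bibitem[Pe]{Pe} K.~Peng, Milnor--Witt motivic cohomology of complements of hyperplane arrangements, arXiv:2005.12139.

\bibitem[Pr1]{Pr1} N.~Proudfoot, The equivariant Orlik--Solomon algebra, arXiv:math/0306013.

\bibitem[Pr2]{Pr2} N.~Proudfoot, Hyperplane arrangements and K-theory, arXiv:math/0406373.

\bibitem[Qu]{Qu} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, {\em Adv. Math.} 28 (1978), 101--128.

\bibitem[Sa]{Sa} M.~Salvetti, Topology of the complement of real hyperplanes in $\C^N$, {\em Invent. Math.} 88 (1987), 603--618.

\bibitem[Sc]{Sc} C.~Schaper, Suspensions of affine arrangements, {\em Math. Ann.} 309 (1997), 463--473.

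\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko, Arrangements of hyperplanes and Lie algebra homology, {\em Invent. Math.} 106 (1991), 139--194.

\bibitem[SY]{SY} K.~Shaw and C.~H.~Yuen, Filtrations of tope spaces of oriented matroids, arXiv:2501.11295.

\bibitem[VG]{VG} A.~Varchenko and I.~Gelfand, Heaviside functions of a configuration of hyperplanes, {\em Funktsional. Anal. i Prilozhen.} 21 (1987), no.~4, 1--18.

\end{thebibliography}
}

\end{document}
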